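\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\Km}{\mathcal{K}_m}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\Op}{O_{\mathrm p}}
\renewcommand{\hat}{\widehat}
\allowdisplaybreaks

\begin{document}

\title{High-Dimensional Single-Index Models:\\ The Exact Minimax Constant for Link Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact local minimax error, in the uniform norm, for estimating the link function of a single-index model whose dimension is proportional to the sample size. The covariates are Gaussian with known covariance. For links with $m$th derivative bounded by $B$, the error is asymptotic to
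\[
\Km B\left\{\frac{\sqrt{1-q_*^2}\,\operatorname{arcosh}(1/q_*)}{2\log n}\right\}^{m/2},
\]
where $\Km$ is Favard's constant and $q_*$ maximizes an explicit scalar potential. For each conditional law of the response, the formula holds at all but countably many aspect ratios. One estimator attains it without knowing that law or $B$, and the lower bound covers all estimators. This sharpens the $\Op((\log n)^{-m/2})$ bound of Sawaya, Uematsu and Imaizumi and dispenses with their independence hypothesis. We also find the exact constant when $p/n\to\infty$ and $p=n^{1+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_1,y_1),\dots,(X_n,y_n)$ be independent copies of a pair in which $X_i\sim\mathcal N_p(0,\Sigma)$ and $y_i$ takes values in a Borel set $\mY\subset\R$. The single-index model states that
\begin{equation}\label{eq:model}
\E[y_i\mid X_i]=g(\beta^\top X_i),\qquad \beta^\top\Sigma\beta=1,
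\end{equation}
where neither the vector $\beta$ nor the link function $g$ is known. Linear, Poisson and binary regression are special cases. Our main concern is the proportional regime
\begin{equation}\label{eq:regime}
n,p\to\infty,\qquad p/n\to\bar\kappa\in(0,\infty),
\end{equation}
with no sparsity or other structure imposed on $\beta$.

In this regime the index $\beta^\top X_i$ typically cannot be estimated consistently. Sawaya, Uematsu and Imaizumi \cite{SUI} observed that $g$ can still be recovered, because a debiased estimate of the index behaves like the true index plus Gaussian noise. For a link with $m$ bounded derivatives, their Theorem~1 shows that a deconvolution estimator has uniform error $\Op((\log n)^{-m/2})$ on an interval $[a,b]$. That theorem assumes joint independence of the Gaussian errors in the estimated indices, which they check numerically. For optimality they refer to the errors-in-variables bound of \cite{FT}. That bound concerns an experiment in which only the noisy index is seen, whereas here the whole vector $X_i$ is available.

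With a logarithmic rate the constant matters: losing a fixed factor in it amounts to replacing $n$ by a fractional power of $n$. We therefore ask:
\begin{enumerate}
\item \textit{What is the smallest uniform error achievable from the full data, including the constant?}
\item \textit{Can it be achieved without knowing the distribution of the response?}
\end{enumerate}
We answer both questions. Define
\begin{equation}\label{eq:rn}
r_n(q)=\Km B\left\{\frac{\Lambda(q)}{\log n}\right\}^{m/2},\qquad
\Lambda(q)=\tfrac12\sqrt{1-q^2}\,\operatorname{arcosh}(1/q),
\end{equation}
where $\Km=\frac4\pi\sum_{j\ge0}(-1)^{j(m+1)}(2j+1)^{-m-1}$ is Favard's constant. For example, $\mathcal K_1=\pi/2$ and $\mathcal K_2=\pi^2/8$. The function $\Lambda$ is continuous and decreasing on $(0,1]$, with $\Lambda(1)=0$. Our results are the following.
\begin{itemize}
\item[-] \textit{Upper bound}: We construct an estimator whose error is asymptotically at most $r_n(q_*)$, with $q_*$ defined below. No hypothesis on the estimated indices is needed.
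\item[-] \textit{Lower bound}: On every neighborhood of the true response law, every estimator has error at least $(1-o(1))r_n(q_*)$ with worst-case probability tending to one.
\item[-] \textit{Larger dimensions}: If $p/n\to\infty$ and $p=n^{1+o(1)}$, the exact error is $\Km B\{\log(p/n)/(2\log n)\}^{m/2}$, whatever the response law.
\end{itemize}

The main difficulty is the lower bound. One must show that the $p$-dimensional data reveal no more about the fine structure of $g$ than the best estimated index does. We do so through an inequality that bounds the Fisher information of an exchangeable sample by the information in one observation when the others serve only to learn $\beta$ (Lemma~\ref{lem:fisher}).

\subsection{Index Recovery in High Dimensions}\label{sec:overlap}
Let $Z$ and $G$ be independent standard normal variables. A \textit{response law} is a Markov kernel $P(\cdot\mid z)$ on $\R$. Draw $y\sim P(\cdot\mid Z)$ independently of $G$, and write $g_P(z)=\E[y\mid Z=z]$ and $\alpha_P=\E[Zy]$. With $I$ denoting mutual information, set for $0\le q<1$
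\begin{gather*}
\Psi_P(q)=I\big(y;\sqrt q\,Z+\sqrt{1-q}\,G\big),\qquad h(q)=-\tfrac12\{q+\log(1-q)\},\\
\Phi_{P,\kappa}(q)=\Psi_P(q)-\kappa h(q).
\end{gather*}
Let $q_-(P,\kappa)\le q_+(P,\kappa)$ be the smallest and largest points of $[0,1]$ that are limits of maximizing sequences for $\Phi_{P,\kappa}$. If $I(y;Z)<\infty$, they are simply the smallest and largest maximizers. They coincide for all but countably many $\kappa$ (Lemma~\ref{lem:potential}). In that case we call $\kappa$ \textit{noncritical} and denote the common value by $q_*(P,\kappa)$.

Up to normalization, $\Phi_{P,\kappa}$ is the replica-symmetric potential of \cite{BKMMZ} for a Gaussian prior. Informally, $q_*$ is the largest squared correlation between an estimated index and the true index that can be reached when $P$ is known.

\subsection{Related Works}
The closest work is \cite{SUI}, to which we owe the problem and the plan of estimating the index first and deconvolving afterwards. It builds on the observable adjustments of \cite{Bellec}. We know of no earlier exact constant for link estimation under \eqref{eq:regime}. For sparse $\beta$, Hermite expansions of the link are used in \cite{EBR}.

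Exact constants for the uniform norm in ordinary nonparametric regression go back to \cite{Korostelev}, and \cite{Donoho} explains them by optimal recovery. Sharp constants for density deconvolution with supersmooth errors appear in \cite{Efromovich}. The extremal problem relevant here is solved by the Bohr--Favard inequality \cite{Favard,Hormander}. We diagonalize a Gaussian kernel by dilated Hermite functions, a device used for lower bounds in \cite{PW}.

Our one deep external input is the overlap theorem of \cite{BKMMZ}, restated as Theorem~\ref{thm:BK}. Adaptation to an unknown parametric response law was studied in \cite{Kamilov}. The $U$-statistic in Section~\ref{sec:rho} is of the type used in \cite{Dicker,KV,CLM}. Our passage from subexponentially small to high probability follows the idea of the blowing-up method \cite{AGK}.

\subsection{Notation}
We write $\|f\|_A=\sup_A|f|$ and $\langle f_1,f_2\rangle=\int f_1f_2\,dz$. The standard normal law is $\gamma$, and $\langle\cdot,\cdot\rangle_\gamma$ and $\|\cdot\|_\gamma$ refer to $L^2(\gamma)$. For $|t|\le1$, let $T_tf(w)=\E f(tw+\sqrt{1-t^2}\,G)$. This operator multiplies the $k$th Hermite polynomial by $t^k$. We put $\Gamma_f(t)=\langle f,T_tf\rangle_\gamma$. The Hermite functions $\psi_k(u)=(2^kk!\sqrt\pi)^{-1/2}H_k(u)e^{-u^2/2}$ form an orthonormal basis of $L^2(du)$.

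For a set $I$ of observations, $S(I)=|I|^{-1}\sum_{i\in I}y_iX_i$. A response law is \textit{regular} if it is supported on a finite set and the probability of each point is continuous in $z$ and bounded away from zero. Estimators may be randomized. Positive constants $c,C$ may change from line to line.

\subsection{Organization}
Section~\ref{sec:method} defines the estimator, and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:outline} reduces its proof to four statements. Section~\ref{sec:pilot} treats a simpler pilot and larger dimensions, and Section~\ref{sec:discussion} lists what remains open. Full proofs are in the appendices.

\section{Statistical Estimation Procedure}\label{sec:method}

We take $\Sigma$ to be known. After replacing $X_i$ by $\Sigma^{-1/2}X_i$ and $\beta$ by $\Sigma^{1/2}\beta$, we assume from now on that $\Sigma=I_p$ and $\|\beta\|=1$. Split the sample into consecutive blocks $I_1,I_2,I_3$ of sizes $n_1,n_2,n_3$, where $n_2=n_3=\lceil n/\log n\rceil$. There are three steps:
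\begin{enumerate}
\item[(i)] Compute a pilot direction $\hat v$ from $I_1\cup I_2$.
\item[(ii)] Estimate the correlation $\hat v^\top\beta$ from the same blocks.
\item[(iii)] Estimate $g$ from $I_3$.
\end{enumerate}
The last block can be small because its size enters the error only through its logarithm.

\subsection{Index Estimation}\label{sec:index}
For an integer $l\ge1$, round each response at random to the \textit{label}
\[
y_i^{[l]}=l^{-1}\big\lfloor l\max\{-l,\min(y_i,l)\}+V_i\big\rfloor,
\]
where the $V_i$ are independent and uniform on $[0,1)$. A \textit{working law} of level $l$ is a regular law on the $2l^2+1$ possible labels whose probabilities are piecewise linear in $z$, with finitely many rational knots and rational values at the knots. Enumerate the working laws of all levels as $Q_1,Q_2,\dots$.

For a working law $Q$ of level $l$, let $\pi_{Q,N}$ be the posterior formed from the prior $\mathcal N_p(0,I_p/p)$ and the likelihood $\prod_{i\le N}Q(y_i^{[l]}\mid b^\top X_i)$. A \textit{$j$-candidate} from a distribution $\pi$ on $\R^p$ is the unit vector in the direction of $\sum_{i\le j}\sigma_ib^i$. Here $b^1,\dots,b^j$ are independent draws from $\pi$ and the $\sigma_i$ are independent uniform signs.

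For each integer $2\le j\le\log n$, form a list by drawing $\lceil e^{n/j^2}\rceil$ independent $j$-candidates from every $\pi_{Q,N}$ with $Q\in\{Q_1,\dots,Q_n\}$ and $N\le(1-1/j)n_1$. Let $v_j$ maximize $S(I)^\top v$ over this list, where $I$ consists of the last $\lfloor n_1/j\rfloor$ observations of $I_1$. Finally, let $\hat v$ maximize $S(I_2)^\top v$ over the vectors $v_j$.

\subsection{Inferential Parameter Estimation}\label{sec:rho}
Since $\E[y_iX_i]=\alpha_P\beta$, we put
\[
\hat\alpha=\max\Big\{\frac1n,\ \frac1{n_1(n_1-1)}\sum_{i\ne i'\in I_1}y_iy_{i'}X_i^\top X_{i'}\Big\}^{1/2},
\]
and let $\hat\rho$ be the point of $[1/n,1]$ nearest to $S(I_2)^\top\hat v/\hat\alpha$.

\subsection{Link Estimation}\label{sec:link}
With $q\in(0,1)$ we associate
\begin{equation}\label{eq:basis}
s=(1-q^2)^{-1/4},\quad \lambda=\frac q{1+\sqrt{1-q^2}},\quad c_q=s\sqrt{\frac{1-\lambda^2}{4\pi}},\quad \phi_k(z)=\sqrt s\,\psi_k(sz).
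\end{equation}
Note that $\Lambda(q)=\log(1/\lambda)/(2s^2)$. Given a tuning parameter $\varepsilon\in(0,1/4)$, let $r=(1-\varepsilon)\hat\rho$, use \eqref{eq:basis} with $q=r^2$, and set
\[
K=\Big\lfloor\frac{(1-\varepsilon)\log n}{\log(1/\lambda)}\Big\rfloor,\qquad \omega^2=\frac{(1-2\varepsilon)\log n}{\Lambda(q)}.
\]
For $i\in I_3$, let $W_i=(1-\varepsilon)\hat v^\top X_i+\sqrt{2\varepsilon-\varepsilon^2}\,G_i$, with fresh standard normal $G_i$. The added noise keeps the correlation with the true index away from one. A preliminary estimator is
\[
\breve g=\sum_{k=0}^K\hat\theta_k\phi_k,\qquad \hat\theta_k=\frac1{c_q\lambda^kn_3}\sum_{i\in I_3}y_i\,(T_r\phi_k)(W_i).
\]
We smooth it with the band-limited kernel $L=L_\varepsilon$ of Lemma~\ref{lem:favard}:
\begin{equation}\label{eq:ghat}
\hat g_\varepsilon(x)=\int\omega L(\omega u)\chi(u)\breve g(x-u)\,du,\qquad
\chi(u)=e^{-s^2u^2/2}\sum_{i=0}^m\frac{(s^2u^2/2)^i}{i!}.
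\end{equation}
The final estimator $\hat g$ uses $\varepsilon=1/j$, where $j\ge5$ is the largest integer with $\log n\ge A(1/j)\log(2/\hat\rho)$, and $j=5$ if there is none. The deterministic function $A$ is given by Proposition~\ref{prop:link}.

\section{Main Theoretical Results of Proposed Estimators}\label{sec:main}

Fix an integer $m\ge1$, an interval $[a,b]$ with $a<b$, and a compact interval $U$ containing $[a,b]$ in its interior.

\begin{assumption}[Design and response]\label{as:design}
The matrix $\Sigma$ is known and nonsingular. Given $X_i$, the response $y_i$ has distribution $P(\cdot\mid\beta^\top X_i)$ for an unknown response law $P$ on $\mY$.
\end{assumption}

\begin{assumption}[Smoothness and growth]\label{as:smooth}
The derivative $g_P^{(m-1)}$ exists and is $B$-Lipschitz on $U$, and $\E[y^2\mid Z=z]\le Me^{M|z|}$ for all $z$. We denote the class of such response laws on $\mY$ by $\mP(B,M)$, where $B,M>0$.
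\end{assumption}

\begin{assumption}[Orientation]\label{as:sign}
$\alpha_P>0$.
\end{assumption}

Assumption~\ref{as:sign} fixes the sign of $\beta$ and holds for every nonconstant nondecreasing link. Compared with \cite[Theorem~1]{SUI}, we drop the independence hypothesis and the lower bound on $g'$. We add knowledge of $\Sigma$, smoothness slightly beyond $[a,b]$, and the growth bound. The growth bound holds for all the response models in \cite{SUI}, including Poisson regression with exponential link.

The optimal constant depends on $P$, so we state a local minimax theorem. We use the distance
\[
d(P,P')=\inf\E\min(1,|y-y'|),
\]
where the infimum is over triples $(Z,y,y')$ with $y\sim P(\cdot\mid Z)$ and $y'\sim P'(\cdot\mid Z)$.

\subsection{Exact Error of Link Estimation}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:regime} holds and that $P$ satisfies Assumptions~\ref{as:design}--\ref{as:sign}. Write $q_\pm=q_\pm(P,\bar\kappa)$.
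\begin{enumerate}
\item[(i)] Let the data be generated by any $\beta_n$ and any $P_n\in\mP(B,M)$ with $d(P_n,P)\to0$. The estimator of Section~\ref{sec:method}, which does not depend on $P$, $B$ or $M$, satisfies
\[
\|\hat g-g_{P_n}\|_{[a,b]}\le r_n(q_-)+\op\big((\log n)^{-m/2}\big).
\]
\item[(ii)] If $M$ is large enough in terms of $P$, then for all $\delta,\epsilon>0$,
\[
\lim_{n\to\infty}\ \inf_{\tilde g}\ \sup_{\substack{P'\in\mP(B,M)\\ d(P',P)\le\delta}}\ \sup_\beta\
\Pr_{P',\beta}\Big(\|\tilde g-g_{P'}\|_{[a,b]}\ge(1-\epsilon)r_n(q_+)\Big)=1,
\]
where the infimum is over all estimators.
\end{enumerate}
In particular, $r_n(q_*)$ is the exact local minimax error at every noncritical $\bar\kappa$.
\end{theorem}

For $\mY=\{0,1\}$ the link determines the response law and $d(P,P')=\E|g_P(Z)-g_{P'}(Z)|$, so the theorem concerns links alone. For general $\mY$ the noise distribution is a nuisance parameter that varies over the neighborhood. If $m\ge2$ and $g_P'>0$ on $U$, the links used to prove (ii) have derivatives bounded away from zero on $U$. The monotonicity condition of \cite[Assumption~3]{SUI} therefore does not lower the constant.

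\subsection{Examples}
For linear regression with Gaussian noise of variance $\sigma^2>0$, we have $\Psi_P(q)=-\frac12\log\{1-q/(1+\sigma^2)\}$. Hence $q_*$ is the root in $(0,1)$ of $\bar\kappa q(1+\sigma^2-q)=1-q$.

For a noiseless response with a strictly increasing link, $\Psi_P(q)=-\frac12\log(1-q)$ and $q_*=\min(1,1/\bar\kappa)$. At such a law, the local minimax error is of smaller order than $(\log n)^{-m/2}$ exactly when $\bar\kappa\le1$.

To compare with \cite{SUI}, consider a pilot with squared correlation $q$, so that its noise-to-signal ratio is $\varsigma^2=(1-q)/q$. Their bandwidth condition allows frequencies up to $\{\log n/(2\varsigma^2)\}^{1/2}$, while \eqref{eq:ghat} reaches $\{\log n/\Lambda(q)\}^{1/2}$. Writing $1/q=\cosh t$ gives $\Lambda(q)=\frac12t\tanh t<\cosh t-1=\varsigma^2$. Thus the usable frequency is more than $\sqrt2$ times larger even for the same pilot, and the ratio is unbounded as $q\to0$.

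\section{Proof Outline}\label{sec:outline}

\subsection{Upper Bound (Theorem~\ref{thm:main}(i))}

\subsubsection{Error of Index Estimator}
If a working law is nearly correct, a candidate drawn from it is good with a probability whose exponential rate is near zero. A long list then contains a good candidate, and validation finds one.

\begin{proposition}\label{prop:index}
In the setting of Theorem~\ref{thm:main}(i), $\hat v^\top\beta_n\ge\sqrt{q_-}-\op(1)$ and $\hat\rho-\hat v^\top\beta_n=\Op(n^{-1/2}\log n)$.
\end{proposition}

\subsubsection{Error of Link Estimator}
The coefficient $\langle g,\phi_k\rangle$ can be estimated with variance about $\lambda^{-k}/n$, which is small up to $k\approx\log n/\log(1/\lambda)$. On a bounded interval, $\phi_k$ oscillates at frequency about $s\sqrt{2k}$. These two facts give the cutoff $\omega$, and the error is the bias of the best approximation with that cutoff.

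\begin{proposition}\label{prop:link}
For each $\varepsilon\in(0,1/4)$ there is $A(\varepsilon)\ge1/\varepsilon$, depending only on $\varepsilon,m,a,b,U$, with the following property. Let $P\in\mP(B,M)$ with $B,M\le1/\varepsilon$. Let the unit vector $\hat v$ and the number $\hat\rho\in(0,1]$ be nonrandom, with
\[
|\hat\rho-\hat v^\top\beta|\le n^{-1/2}\log^2n,\qquad \log n\ge A(\varepsilon)\log(2/\hat\rho).
\]
Then $\|\hat g_\varepsilon-g_P\|_{[a,b]}\le\{(\Km+\varepsilon)B+\varepsilon\}\,\omega^{-m}$ with probability at least $1-\varepsilon$.
\end{proposition}

Condition on the first two steps of the procedure. Since $q_->0$ by Lemma~\ref{lem:potential}, Proposition~\ref{prop:index} shows that the selected $\varepsilon$ is $\op(1)$. It also shows that the hypotheses of Proposition~\ref{prop:link} hold with probability tending to one, and that $\omega^{-2}\log n\le\Lambda(q_-)+\op(1)$. This proves Theorem~\ref{thm:main}(i).

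\subsection{Lower Bound (Theorem~\ref{thm:main}(ii))}
We draw $\beta$ uniformly from the sphere and add a rapidly oscillating function $f$ to the link. The observations are then exchangeable but dependent, so their Fisher information is not additive. The following inequality replaces additivity.

\begin{lemma}\label{lem:fisher}
Let $\beta$ have a prior that does not depend on the real parameter $t$. Given $\beta$, let $O_1,O_2,\dots$ be i.i.d.\ with a density that is continuously differentiable in $t$ and has uniformly bounded scores $\dot\ell_1,\dot\ell_2,\dots$. Let $J_k$ be the Fisher information for $t$ in the marginal law of $D_k=(O_1,\dots,O_k)$, and let $\Delta_k=\E\{(\E[\dot\ell_k\mid D_k])^2\}$. Then, for $N>n$,
\[
J_n\le\frac{N^2}{N-n}\max_{n<k\le N}\Delta_k .
\]
\end{lemma}

In our model, $\Delta_k\le C\,\E\Gamma_f(R_N)$. Here $R_N$ is the inner product of two independent draws from the posterior of $\beta$ given $N$ observations, under the uniform prior and the true response law. We can make $\Gamma_f(q)=o(1/n)$, so it remains to bound the probability that $|R_N|>q$.

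\begin{proposition}\label{prop:tail}
Let $Q$ be regular with $\alpha_Q>0$, and let $Q^{(N)}$ be response laws on the same finite set that converge to $Q$ uniformly in $z$. Under $Q^{(N)}$, we have $\Pr(|R_N|>q)=o(1/N)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $p/N\to\kappa\in(0,\infty)$, and $q>q_+(Q,\kappa)$ is fixed;
\item[(ii)] $p/N\to\infty$, $p=N^{1+o(1)}$, and $q=C_QN/p$ for a suitable constant $C_Q$.
\end{enumerate}
\end{proposition}

\section{Other Design of Pilot Estimator}\label{sec:pilot}

The pilot of Section~\ref{sec:index} takes exponential time. Proposition~\ref{prop:link}, however, accepts any pilot. The simplest is the linear pilot $\hat v=S(I_1)/\|S(I_1)\|$. For fixed $P$ under \eqref{eq:regime}, it gives the error bound $(1+\op(1))\,r_n(q_{\rm lin})$, where $q_{\rm lin}=\alpha_P^2/(\alpha_P^2+\bar\kappa\E y^2)$; see Appendix~\ref{app:large}. In larger dimensions it is optimal.

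\begin{theorem}\label{thm:large}
Suppose that $p/n\to\infty$ and $p=n^{1+o(1)}$, and that $P$ satisfies Assumptions~\ref{as:design}--\ref{as:sign}. Put
\[
r_{n,p}=\Km B\left\{\frac{\log(p/n)}{2\log n}\right\}^{m/2}.
\]
With the linear pilot, $\|\hat g-g_{P_n}\|_{[a,b]}\le(1+\op(1))r_{n,p}$ for all sequences $\beta_n,P_n$ as in Theorem~\ref{thm:main}(i). Moreover, Theorem~\ref{thm:main}(ii) holds with $r_{n,p}$ in place of $r_n(q_+)$.
\end{theorem}

\section{Conclusion and Discussion}\label{sec:discussion}

In the proportional regime, the response law and the aspect ratio affect the optimal error of link estimation only through $q_*$, and \eqref{eq:rn} gives this dependence exactly.

Four matters are not settled here. (a) At a critical aspect ratio we only place the error between $r_n(q_+)$ and $r_n(q_-)$. (b) We do not show that the constant in Theorem~\ref{thm:main} can be attained in polynomial time; the hard phases described in \cite{BKMMZ} suggest that this may depend on $P$. (c) The lower bounds remain valid when $\Sigma$ is unknown, but the upper bounds use $\Sigma$. (d) We do not obtain exact constants when $p/n\to0$.

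\appendix

\section{Auxiliary Results}

\subsection{Hermite Functions and Favard's Constant}

\begin{lemma}\label{lem:hermite}
Use the notation \eqref{eq:basis}. The following hold, with constants uniform over $q$ bounded away from one.
\begin{enumerate}
\item[(a)] $\|\phi_k^{(i)}\|_\R\le C(k+1)^{i/2}$ for $0\le i\le m$, and $\int e^{M|z|}|\phi_k(z)|\,dz\le Ce^{C\sqrt k}$.
\item[(b)] $\langle f,T_q\phi_k\rangle_\gamma=c_q\lambda^k\langle f,\phi_k\rangle$ for $f\in L^2(\gamma)$, and $\Gamma_f(q)=c_q\sum_k\lambda^k\langle f,\phi_k\rangle^2$ for $f\in L^2(dz)$.
\item[(c)] For real $x,\xi$ and $\mu=(s^2x^2+\xi^2/s^2)/2$,
\[
\Big|\int e^{\mathrm i\xi z-s^2(z-x)^2/2}\phi_k(z)\,dz\Big|^2=\frac{\sqrt\pi}s\,\frac{e^{-\mu}\mu^k}{k!}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical bound $|\psi_k|\le1$ and the fact that $u\psi_k$ and $\psi_k'$ equal $\sqrt{k/2}\,\psi_{k-1}\pm\sqrt{(k+1)/2}\,\psi_{k+1}$, respectively. These give the first part of (a), and also
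\[
\|u^i\psi_k\|_{L^2}\le\{2(k+i)\}^{i/2}\le2^i(k^{i/2}+i^{i/2}).
\]
Summing the exponential series yields $\|e^{(M+1)|u|}\psi_k\|_{L^2}\le Ce^{C\sqrt k}$. The Cauchy--Schwarz inequality completes (a).

Mehler's formula reads
\[
\sum_k\lambda^k\psi_k(u)\psi_k(u')=\frac1{\sqrt{\pi(1-\lambda^2)}}\exp\Big\{-\frac{(1+\lambda^2)(u^2+u'^2)-4\lambda uu'}{2(1-\lambda^2)}\Big\}.
\]
Since $q=2\lambda/(1+\lambda^2)$ and $s^2=(1+\lambda^2)/(1-\lambda^2)$, the standard bivariate normal density with correlation $q$ equals $c_q\sum_k\lambda^k\phi_k(z)\phi_k(z')$. This gives (b).

For (c), put $\zeta=(sx+\mathrm i\xi/s)/\sqrt2$ and $u=sz$ in the generating function
\[
\sum_k\frac{\zeta^k}{\sqrt{k!}}\psi_k(u)=\pi^{-1/4}e^{-u^2/2+\sqrt2\zeta u-\zeta^2/2}.
\]
The right side is $e^{\mathrm i\xi z-s^2(z-x)^2/2}$ times a constant of modulus $\pi^{-1/4}e^{\mu/2}$, and $|\zeta|^2=\mu$.
\end{proof}

The Bohr--Favard inequality \cite{Favard,Hormander} states that $\|f\|_\infty\le\Km\|f^{(m)}\|_\infty$ for every bounded $f$ on $\R$ with bounded $m$th derivative whose distributional Fourier transform vanishes on $(-1,1)$. We need the following standard consequences of this inequality and of its extremal function.

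\begin{lemma}\label{lem:favard}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] There is a real Schwartz function $L$, with Fourier transform supported in $(-1,1)$, such that $\|f-L*f\|_\infty\le(\Km+\varepsilon)\|f^{(m)}\|_\infty$ whenever $f^{(m-1)}$ is Lipschitz on $\R$.
\item[(b)] There is a real $2\pi$-periodic trigonometric polynomial $E$ without constant term such that $\|E^{(m)}\|_\infty\le1$ and $E(0)\ge\Km-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal S$ be the space of real functions with Fourier transform in $C_c^\infty(-1,1)$. Take $L_0\in\mathcal S$ with integral one and all other moments zero. The $m$-fold primitive $F$ of $\delta_0-L_0$ decays rapidly at both ends. For $V\in\mathcal S$, the kernel $L=L_0+V^{(m)}$ satisfies $f-L*f=(F-V)*f^{(m)}$.

By the Hahn--Banach theorem, $\inf_{V\in\mathcal S}\|F-V\|_{L^1}$ is the supremum of $(F*w)(0)$ over functions $|w|\le1$ whose Fourier transform vanishes on $(-1,1)$. For such $w$, the bounded function $F*w$ has the same spectral gap, and its $m$th derivative is $w-L_0*w=w$. Hence the infimum is at most $\Km$.

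(b) The function $\frac4\pi\sum_{j\ge0}(2j+1)^{-m-1}\sin\{(2j+1)u-m\pi/2\}$ has $m$th derivative $\operatorname{sgn}\sin u$ and takes the value $\Km$. Take a Fej\'er mean of a suitable translate.
\end{proof}

\subsection{The Potential and the Overlap}

\begin{lemma}\label{lem:potential}
\begin{enumerate}
\item[(a)] $\Psi_P$ is finite and continuous on $[0,1)$. If $\alpha_P>0$, then $q_-(P,\kappa)>0$.
\item[(b)] For each $P$, all but countably many $\kappa$ are noncritical.
\item[(c)] Among laws supported on a fixed finite set, $d$-convergence implies uniform convergence of $\Psi$.
\item[(d)] Let $P_l$ be finitely supported laws with $d(P_l,P)\to0$ and $\Psi_{P_l}\le\Psi_P+o(1)$ uniformly, and let $\kappa_l\to\kappa$. Suppose that $\kappa_l\ge\kappa$, or that $P$ is finitely supported. Then all limit points of $q_\pm(P_l,\kappa_l)$ lie in $[q_-(P,\kappa),q_+(P,\kappa)]$.
\end{enumerate}
\end{lemma}

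\begin{proof}
(a) For $q<q'$, realize the two noisy versions $W,W'$ of $Z$ as a Markov chain $y-Z-W'-W$. Then
\[
0\le\Psi_P(q')-\Psi_P(q)=I(y;W'\mid W)\le I(Z;W'\mid W)=\tfrac12\log\frac{1-q}{1-q'}.
\]
The relative entropy of a law with respect to $\gamma$ is at least half its squared mean. Therefore $\Psi_P(q)\ge\frac q2\E(\E[Z\mid y]^2)$, and this expectation is positive if $\alpha_P>0$. Since $h(q)=O(q^2)$, we get $\sup\Phi_{P,\kappa}>0=\Phi_{P,\kappa}(0)$.

(b) It suffices to show that $q_+(P,\kappa')\le q_-(P,\kappa)$ for $\kappa<\kappa'$, since the intervals $(q_-,q_+)$ are then disjoint. If $q_+(P,\kappa')=1$, then $\Phi_{P,\kappa}=\Phi_{P,\kappa'}+(\kappa'-\kappa)h$ is unbounded, so $q_-(P,\kappa)=1$. If both numbers are less than one, they are maximizers. Adding their optimality inequalities gives the claim, because $h$ is strictly increasing.

(c) If $y$ and $y'$ are coupled through the same $Z$, the two values of $\Psi$ differ by at most the larger of the conditional entropies $H(y\mid y')$ and $H(y'\mid y)$. These tend to zero with $\Pr(y\ne y')$ by Fano's inequality.

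(d) Let $q_l$ maximize $\Phi_{P_l,\kappa_l}$. If $P$ is finitely supported, then $h(q_l)$ is bounded. So under either hypothesis, for each $q$,
\[
\Phi_{P,\kappa}(q_l)\ge\Phi_{P_l,\kappa_l}(q_l)-o(1)\ge\Phi_{P_l,\kappa_l}(q)-o(1).
\]
Mutual information is lower semicontinuous under weak convergence, so the right side has lower limit at least $\Phi_{P,\kappa}(q)$. Thus $(q_l)$ is a maximizing sequence for $\Phi_{P,\kappa}$.
\end{proof}

\begin{theorem}[{Special case of \cite[Theorem~2]{BKMMZ}}]\label{thm:BK}
Let $Q$ be regular, and let $p/N\to\kappa$ with $\kappa$ noncritical for $Q$. Draw $\tilde\beta\sim\mathcal N_p(0,I_p/p)$ and $N$ observations with $X_i\sim\mathcal N_p(0,I_p)$ and $y_i\sim Q(\cdot\mid\tilde\beta^\top X_i)$. If $b$ is a draw from the posterior, then $|b^\top\tilde\beta|\to q_*(Q,\kappa)$ in probability.
\end{theorem}

To match the notation of \cite{BKMMZ}, note that the Gaussian prior contributes $\inf_{t\ge0}\frac12\{t-\log(1+t)-tq\}=-h(q)$ to their potential. That potential is therefore $\Phi_{Q,\kappa}/\kappa$ plus a constant. Their condition on a discrete output is that $y=\varphi(z,V)$ with $\varphi(\cdot,V)$ almost everywhere continuous for almost every $V$. The quantile representation of a regular law has this property.

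We call the setting of Theorem~\ref{thm:BK} the \textit{Gaussian-prior model}. Given the data, $\tilde\beta$ and independent posterior draws $b^1,b^2,\dots$ are i.i.d. Consequently
\begin{equation}\label{eq:replicas}
|\tilde\beta^\top b^i|\to q_*,\qquad |(b^i)^\top b^{i'}|\to q_*\quad(i\ne i'),\qquad \|b^i\|\to1
\end{equation}
in probability.

\subsection{Selection from a List}

\begin{lemma}\label{lem:select}
Suppose that $\E[y^2\mid Z=z]\le Me^{M|z|}$. For fixed $\beta$ and a finite set $\mV$ of unit vectors,
\[
\E\max_{v\in\mV}|S(I)^\top v-\alpha_P\beta^\top v|\le C_M\sqrt{\log(2|\mV|)/|I|}.
\]
Hence, if $\alpha_P>0$, the maximizer of $S(I)^\top v$ falls short of $\max_\mV\beta^\top v$ by at most $2/\alpha_P$ times this bound in expectation.
\end{lemma}

\begin{proof}
With $Z_i=\beta^\top X_i$, we can write
\begin{equation}\label{eq:S}
S(I)=\bar\alpha\beta+\bar\sigma G^\perp,\qquad \bar\alpha=\frac1{|I|}\sum_Iy_iZ_i,\qquad\bar\sigma^2=\frac1{|I|^2}\sum_Iy_i^2,
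\end{equation}
where $G^\perp\sim\mathcal N_p(0,I_p-\beta\beta^\top)$ is independent of the pairs $(Z_i,y_i)$. Both $\E|\bar\alpha-\alpha_P|$ and $\E\bar\sigma$ are at most $C|I|^{-1/2}$, and $\E\max_\mV|v^\top G^\perp|\le\sqrt{2\log(2|\mV|)}$.
\end{proof}

\section{Proofs of the Results}

\subsection{Proof of Proposition~\ref{prop:index}}
The procedure is equivariant under rotations, so we may take $\beta=\tilde\beta/\|\tilde\beta\|$ with $\tilde\beta\sim\mathcal N_p(0,I_p/p)$. Uniform integrability gives $\alpha_{P_n}\to\alpha_P>0$. Fix $\epsilon\in(0,q_-)$.

\textbf{Step 1: Choice of a working law.}
Let $P^{[l]}$ be the response law of $y^{[l]}$ under $P$. Then $d(P^{[l]},P)\to0$, and $\Psi_{P^{[l]}}\le\Psi_P$ by data processing. By Lemma~\ref{lem:potential}(c) and (d), there are $l$ and $\eta_0>0$ such that $q_-(Q,\kappa)\ge q_--\epsilon$ whenever $\kappa\in[\bar\kappa,\bar\kappa+\eta_0]$ and $Q$ is a law on the labels of level $l$ with
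\[
\E\,\mathrm{TV}\{Q(\cdot\mid Z),P^{[l]}(\cdot\mid Z)\}\le\eta_0.
\]
Take any $j$ with $\bar\kappa j/(j-1)<\bar\kappa+\eta_0$. Then take $\eta<\eta_0/2$ so small that $c_0=\eta/(4l^2+2)$ satisfies
\begin{equation}\label{eq:eta}
8j\eta\log(1/c_0)<1/(2j^2).
\end{equation}
Mix $P^{[l]}$ with the uniform law on the labels, giving the latter weight $\eta$, and approximate the mixture in $L^1(\gamma)$. This yields a working law $Q\ge c_0$ for which the expected total variation above is at most $2\eta$. Choose $\kappa\in(\bar\kappa j/(j-1),\bar\kappa+\eta_0)$ noncritical for $Q$, and set $N=\lfloor p/\kappa\rfloor$ and $q=q_*(Q,\kappa)\ge q_--\epsilon$. For large $n$, the posterior $\pi_{Q,N}$ contributes to the $j$th list.

\textbf{Step 2: The list contains a good candidate.}
Call a unit vector $v$ good if $v^\top\beta\ge\sqrt q-j^{-1/2}-\epsilon$. Suppose first that the labels come from the Gaussian-prior model with law $Q$. With probability $2^{-j}$, every $\sigma_i$ equals the sign of $\tilde\beta^\top b^i$. In that case \eqref{eq:replicas} shows that the candidate satisfies
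\[
v^\top\beta\ge\frac q{\sqrt{q+1/j}}-\op(1)\ge\sqrt q-j^{-1/2}-\op(1).
\]
So, with probability tending to one, the conditional probability of a good candidate given $\tilde\beta$ and the data is at least $2^{-j-1}$.

Now couple these ideal labels maximally with the actual ones, using the same $X_i$. Rounding $y$ and $y'$ with the same $V_i$ gives different labels with probability at most $\min(1,l|y-y'|)$. Since $Q$ is continuous and $\|\tilde\beta\|\to1$, the mismatch probability given $\tilde\beta$ is at most $l\,d(P_n,P)+2\eta+\op(1)$. Hence at most $4\eta n$ labels differ, with probability tending to one.

Changing one label changes the posterior density by a factor between $c_0^2$ and $c_0^{-2}$. By \eqref{eq:eta}, an actual candidate is therefore good with conditional probability at least $2^{-j-1}e^{-n/(2j^2)}$. With probability tending to one, at least one of the $\lceil e^{n/j^2}\rceil$ draws is good.

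\textbf{Step 3: Selection and estimation of the correlation.}
By Lemma~\ref{lem:select}, selecting $v_j$ loses at most $Cj^{-1/2}$ in expectation for large $n$, with $C$ independent of $j$. Selecting $\hat v$ loses $\op(1)$. Since $j$ may be arbitrarily large and $\epsilon$ arbitrarily small, the first claim follows.

The $U$-statistic in $\hat\alpha$ has mean $\alpha_{P_n}^2$. Its variance is at most $C(1/n+p/n^2)$, because $\E[y^2Z^2]\le C$ and $\|\E[y^2XX^\top]\|_F^2\le Cp$. Applying Lemma~\ref{lem:select} to $I_2$ and the at most $\log n$ vectors $v_j$, we obtain
\begin{equation}\label{eq:rho}
\frac{S(I_2)^\top\hat v}{\hat\alpha}-\hat v^\top\beta=\Op\Big(\frac{\log n}{\sqrt n}\Big)+|\hat v^\top\beta|\,\Op\Big(\frac{\sqrt p}n\Big).
\end{equation}
Projection onto $[1/n,1]$ does not increase the error when $\hat v^\top\beta\ge1/n$. \qed

\subsection{Proof of Proposition~\ref{prop:link}}
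In this proof, constants depend only on $\varepsilon,m,a,b,U$, and limits are taken as $\log n/\log(2/\hat\rho)\to\infty$. Since $q\le(1-\varepsilon)^2$, the numbers $s$ and $c_q$ are bounded above and below, and
\[
K\asymp\omega^2\asymp\log n/\log(2/\hat\rho).
\]
Write $g=g_P$, $\theta_k=\langle g,\phi_k\rangle$, and $\mL_x(z)=\omega L(\omega(x-z))\chi(x-z)$. For $x\in[a,b]$,
\begin{equation}\label{eq:decomp}
\hat g_\varepsilon(x)-g(x)=\sum_{k\le K}(\hat\theta_k-\theta_k)\langle\mL_x,\phi_k\rangle-\sum_{k>K}\theta_k\langle\mL_x,\phi_k\rangle+\{\langle\mL_x,g\rangle-g(x)\}.
\end{equation}
The expansion of $\langle\mL_x,g\rangle$ used here is justified in Step 2.

\textbf{Step 1: Estimation error.}
The correlation between $W_i$ and $\beta^\top X_i$ is $r_0=(1-\varepsilon)\hat v^\top\beta$, and $y_i$ is independent of $W_i$ given the index. Thus
\[
\E\hat\theta_k=(c_q\lambda^k)^{-1}\langle T_{r_0}g,T_r\phi_k\rangle_\gamma .
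\]
By Lemma~\ref{lem:hermite}(b), replacing $r_0$ by $r$ turns the right side into $\theta_k$, and $\|T_r\phi_k\|_\gamma^2=c_q\lambda^k$. The operator norm of $T_{r_0}-T_r$ is $\sup_i|r_0^i-r^i|\le|r_0-r|/\varepsilon$. So the bias of $\hat\theta_k$ is at most $C\lambda^{-k/2}n^{-1/2}\log^2n$.

Next, $\E[y_i^2\mid W_i]\le Ce^{M|W_i|}$ and $|T_r\phi_k|\le C$. Splitting at $|W_i|=2\sqrt{\log n}$ gives
\[
\E[y_i^2(T_r\phi_k)^2(W_i)]\le n^{o(1)}\lambda^k+n^{-2+o(1)}.
\]
Since $\lambda^k\ge n^{-1+\varepsilon}$ for $k\le K$, we conclude that $\E|\hat\theta_k-\theta_k|\le n^{-\varepsilon/2+o(1)}$. Also $|\langle\mL_x,\phi_k\rangle|\le C$, because $0\le\chi\le1$. The supremum over $x$ of the first term in \eqref{eq:decomp} therefore has expectation at most $n^{-\varepsilon/2+o(1)}=o(\omega^{-m})$.

\textbf{Step 2: Truncation error.}
Multiplication by a polynomial does not enlarge the support of a Fourier transform. Hence
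\[
\mL_x(z)=e^{-s^2(z-x)^2/2}\int_{-\omega}^\omega\Theta(\xi)e^{\mathrm i\xi(z-x)}\,d\xi,\qquad|\Theta|\le C .
\]
For $|\xi|\le\omega$, the parameter in Lemma~\ref{lem:hermite}(c) eventually satisfies $\mu\le\omega^2/(2s^2)+C\le(1-\varepsilon/2)K$. For $k>K$ this gives
\[
e^{-\mu}\mu^k/k!\le\{(\mu/k)e^{1-\mu/k}\}^k\le e^{-2ck},
\]
and so $|\langle\mL_x,\phi_k\rangle|\le C\omega e^{-ck}$. By Lemma~\ref{lem:hermite}(a), the expansion of $\mL_x$ in the basis $(\phi_k)$ converges absolutely in $L^1(e^{M|z|}dz)$. It may thus be integrated term by term against $g$. The second term in \eqref{eq:decomp} is at most $C\omega\sum_{k>K}e^{-ck+C\sqrt k}=o(\omega^{-m})$.

\textbf{Step 3: Smoothing bias.}
Extend $g|_U$ to a function $\bar g$ on $\R$ by its Taylor polynomials of degree $m-1$ at the endpoints of $U$. Then $\|\bar g^{(m)}\|_\infty\le B$. The lower derivatives of $g$ on $U$ are bounded in terms of $B$ and $M$. Since $1-\chi(u)=O(u^{2m+2})$ and $\chi$ has Gaussian decay,
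\[
|\chi(u)g(x-u)-\bar g(x-u)|\le C|u|^{m+1}\qquad(x\in[a,b],\ u\in\R).
\]
By Lemma~\ref{lem:favard}(a) and scaling, the last term in \eqref{eq:decomp} is at most $(\Km+\varepsilon)B\omega^{-m}+C\omega^{-m-1}$ in absolute value. Markov's inequality for the first term completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:fisher}}
The score of $D_k$ is $Y_k=\E[\sum_{i\le k}\dot\ell_i\mid D_k]$. Since $\E[\dot\ell_k\mid\beta,D_{k-1}]=0$, the sequence $(Y_k)$ is a martingale and $\E[Y_{k-1}\dot\ell_k]=0$. In particular, $\E(Y_k-Y_{k-1})^2=J_k-J_{k-1}$. By exchangeability,
\[
J_k=\E\Big[Y_k\sum_{i\le k}\dot\ell_i\Big]=k\,\E[Y_k\dot\ell_k]=k\,\E\big[(Y_k-Y_{k-1})\,\E[\dot\ell_k\mid D_k]\big].
\]
The Cauchy--Schwarz inequality gives $J_k^2\le k^2(J_k-J_{k-1})\Delta_k$. We may assume that $J_n>0$. Then, for $k>n$,
\[
\frac1{J_{k-1}}-\frac1{J_k}\ge\frac{J_k-J_{k-1}}{J_k^2}\ge\frac1{k^2\Delta_k}.
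\]
Summing over $n<k\le N$ proves the lemma. \qed

\subsection{Proof of Proposition~\ref{prop:tail}}

\textbf{Case (i).}
Replacing $Q^{(N)}$ by $Q$ changes every likelihood by a factor $e^{o(N)}$, uniformly. The same is then true of the joint density of the data and two posterior draws. So it suffices to prove exponential decay under $Q$. Define
\[
\bar q=\inf\big\{t\ge0:\ \limsup N^{-1}\log\Pr(|R_N|>t)<0\big\}\le1,
\]
and suppose that $\bar q>q_+(Q,\kappa)$. We shall construct an estimator that contradicts Theorem~\ref{thm:BK}.

Fix a small $\epsilon>0$, and pass to a subsequence on which $\Pr(|R_N|>\bar q-\epsilon)=e^{-o(N)}$. Let $\pi$ be the posterior under the uniform prior, and put
\[
V=\log\pi\{b:|b^\top\beta|>\bar q-\epsilon\}\le0 .
\]
Then $\E e^V=e^{-o(N)}$. The law of $V$ given $\beta$ does not depend on $\beta$, and changing one observation changes $V$ by at most a constant. The bounded differences inequality gives, for $0<t<1$,
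\[
-o(N)=\log\E e^V\le\log\E e^{tV}\le t\,\E V+Ct^2N .
\]
As $t$ is arbitrary, $\E|V|=o(N)$, and hence $V=\op(N)$.

By the definition of $\bar q$ and Markov's inequality, $\pi^{\otimes2}\{|(b^1)^\top b^2|>\bar q+\epsilon\}\le e^{-cN}$ with probability tending to one. Fix $j$. On this event, with conditional probability at least $2^{-j}(e^{jV}-j^2e^{-cN})=e^{-\op(N)}$, the draws forming a $j$-candidate $v$ from $\pi$ satisfy $\sigma_i\beta^\top b^i>\bar q-\epsilon$ for all $i$ and $|(b^i)^\top b^{i'}|\le\bar q+\epsilon$ for all $i\ne i'$. In that case
\begin{equation}\label{eq:good}
v^\top\beta\ge\frac{\bar q-\epsilon}{\sqrt{\bar q+\epsilon+1/j}} .
\end{equation}

Apply the same sampling rule to data from the Gaussian-prior model, with $\beta=\tilde\beta/\|\tilde\beta\|$. The two data sets can be coupled so that only $\op(N)$ responses differ. Thus \eqref{eq:good} still has conditional probability $e^{-\op(N)}$. For fixed $\eta>0$, a list of $\lceil e^{\eta^2N}\rceil$ candidates contains such a vector with probability tending to one. Select from the list using $\lceil\eta N\rceil$ further observations. By Lemma~\ref{lem:select}, applied conditionally on $\tilde\beta$, the loss is at most $C\sqrt\eta$ with probability at least $3/4$ for large $N$.

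By Lemma~\ref{lem:potential}(b) and (d), we can now choose $\epsilon$, $1/j$ and $\eta$ so small that the following holds. The ratio $\kappa'=\kappa/(1+\eta)$ is noncritical, and the selected vector satisfies $\Pr(v^\top\tilde\beta\ge t)\ge1/2$ for large $N$, with some fixed $t>\sqrt{q_*(Q,\kappa')}$.

Draw $b^1,\dots,b^k$ afresh from the Gaussian-prior posterior given all these observations. By Jensen's inequality, $v^\top b^i\ge t$ for all $i$ with probability at least $2^{-k}$. On that event $\|k^{-1}\sum_ib^i\|\ge t$. But \eqref{eq:replicas} gives $\|k^{-1}\sum_ib^i\|^2\le q_*(Q,\kappa')+1/k+\op(1)$. This is a contradiction for large fixed $k$.

\textbf{Case (ii).}
Let $\nu$ be the marginal law of $y$ under $Q^{(N)}$, and let $\E_0$ refer to data in which $y_i\sim\nu$ is independent of $X_i$. Put $\mathsf L(b)=\prod_{i\le N}Q^{(N)}(y_i\mid b^\top X_i)/\nu(y_i)$, and let $\bar{\mathsf L}$ be its average over the sphere. Since $|\Gamma_f(t)|\le|t|\,\|f\|_\gamma^2$ for centered $f$, there is a constant $C_1>0$ such that
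\[
\E_0[\mathsf L(b^1)\mathsf L(b^2)]\le\exp\{C_1N|(b^1)^\top b^2|\}.
\]
The data have density $\bar{\mathsf L}$ relative to the independent model, so $\Pr(\bar{\mathsf L}<N^{-2})\le N^{-2}$. The data and two posterior draws have joint density $\mathsf L(b^1)\mathsf L(b^2)/\bar{\mathsf L}$. The inner product $R$ of two independent uniform unit vectors satisfies $\E e^{tR}\le e^{t^2/(2p)}$. With $q=3C_1N/p$, we obtain
\[
\Pr(|R_N|>q)\le N^{-2}+N^2\,\E e^{C_1N(2|R|-q)}\le N^{-2}+2N^2e^{-C_1^2N^2/p}=o(1/N).
\]
This proves the second case. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{app:lower}
There is nothing to prove if $q_+=1$. Otherwise fix $q\in(q_+,1)$ and a small $\epsilon>0$. Fix also two points $y_0\ne y_1$ of $\mY$.

\textbf{Step 1: A regular law near $P$.}
We construct a regular $Q\in\mP(B,M-1)$ whose support contains $y_0$ and $y_1$, such that
\begin{equation}\label{eq:center}
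d(Q,P)<\delta/2,\quad\alpha_Q>0,\quad q_+(Q,\bar\kappa)<q,\quad\|g_Q^{(m)}\|_U<B,\quad g_Q^{(m)}=0\text{ on }\mathcal J
\end{equation}
for some open interval $\mathcal J\subset[a,b]$. Bounds on $m$th derivatives are understood almost everywhere.

Take a map $\mY\to\mY$ with finite range that moves points of $[-l,l]$ by at most $1/l$ and sends all other points to $y_0$. Let $P_l$ be the image of $P$ under this map. Then $\Psi_{P_l}\le\Psi_P$, $d(P_l,P)\to0$, and $\|g_{P_l}-g_P\|_U\le C/l$ by the moment bound. Let $\nu_l$ be uniform on the range together with $y_0,y_1$. With $V$ uniform on $U$, set
\[
P_l'(\cdot\mid z)=(1-\tau)\,\E P_l(\cdot\mid(1-\tau)z+\tau V)+\tau\nu_l .
\]
This law is regular. As $\tau\to0$, it converges to $P_l$ for almost every $z$ by Lebesgue's differentiation theorem. Also, $(1-\tau)z+\tau V\in U$ whenever $z\in U$. By Lemma~\ref{lem:potential}(c), we can therefore choose $\tau=\tau_l\le l^{-2}$ so that
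\[
d(P_l',P)\to0,\qquad\Psi_{P_l'}\le\Psi_P+o(1),\qquad\|g_{P_l'}-g_P\|_U\to0 .
\]

Let $\bar g$ have $m$th derivative $g_P^{(m)}\mathbf 1_{U\setminus\mathcal J}$ on $U$, with the same lower derivatives as $g_P$ at the left endpoint. These lower derivatives converge uniformly to those of $g_P$ as $\mathcal J$ shrinks. For $\eta>0$, define $Q=(1-\eta)P_l'+\eta P''$. Here $P''(\cdot\mid z)$ is the law on $\{y_0,y_1\}$ with mean
\[
\frac{y_0+y_1}2+\frac{1-\eta}\eta\,\{\bar g(z)-g_{P_l'}(z)\}\qquad(z\in U),
\]
continued constantly on each side of $U$. For $l$ large and $\mathcal J$ short, both probabilities of $P''$ lie in $[1/4,3/4]$. Then $Q$ is regular and $g_Q=(1-\eta)\bar g+\eta(y_0+y_1)/2$ on $U$.

Convexity of mutual information in the kernel gives $\Psi_Q\le\Psi_{P_l'}+\eta\log2$. The conditional second moments of $Q$ are at most $Ce^{C|z|}$, with $C$ independent of $l$, $\eta$ and $\mathcal J$; this determines how large $M$ must be. For small $\eta$ and large $l$, Lemma~\ref{lem:potential}(d) and uniform integrability yield \eqref{eq:center}.

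Applying Lemma~\ref{lem:potential}(d) once more, choose $\eta'>0$ with $q_+(Q,\bar\kappa/(1+\eta'))<q$, and put $N=\lceil(1+\eta')n\rceil$.

\textbf{Step 2: The perturbations.}
Use \eqref{eq:basis} at this $q$, and now set
\[
K=\Big\lfloor\frac{(1+\epsilon)\log n}{\log(1/\lambda)}\Big\rfloor,\qquad\omega^2=\frac{(1+2\epsilon)\log n}{\Lambda(q)} .
\]
Fix an integer $N_0$, points $x_1,\dots,x_{N_0}\in\mathcal J$, and functions $\chi_i\in C_c^\infty(\mathcal J)$ with disjoint supports such that $0\le\chi_i\le1$ and $\chi_i(x_i)=1$. Take $E$ from Lemma~\ref{lem:favard}(b) with $E(0)\ge\Km-\epsilon$. For $\sigma\in\{\pm1\}^{N_0}$, let
\[
f_\sigma^0(z)=(1-\epsilon)B\omega^{-m}\sum_i\sigma_i\chi_i(z)E(\omega(z-x_i)),\qquad
f_\sigma=f_\sigma^0-\sum_{k\le K}\langle f_\sigma^0,\phi_k\rangle\phi_k .
\]

We claim that $\max_{k\le K}|\langle f_\sigma^0,\phi_k\rangle|$ decays faster than every power of $\omega$. Write $\chi_i(z)=e^{-s^2z^2/2}\int\Theta_i(t)e^{\mathrm itz}dt$, where $\Theta_i$ decays rapidly. Every frequency $\xi$ of $E(\omega\,\cdot)$ satisfies $|\xi|\ge\omega$, and $\omega^2/(2s^2)\ge K(1+2\epsilon)/(1+\epsilon)$. So for a small $c>0$ and $|t|\le c\omega$, we have $\mu=(\xi+t)^2/(2s^2)\ge(1+c)K$. By Lemma~\ref{lem:hermite}(c) and the lower tail bound for the Poisson law, these values of $t$ contribute $O(e^{-c'\omega^2})$. The other values contribute at most $C\int_{|t|>c\omega}|\Theta_i|$. This proves the claim.

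By Lemma~\ref{lem:hermite}(a), $f_\sigma-f_\sigma^0$ and its first $m$ derivatives are $O(\omega^{-m-1})$, uniformly on $\R$. Moreover $|(f_\sigma^0)^{(m)}|\le(1-\epsilon)B+O(1/\omega)$, and $f_\sigma^0$ vanishes outside $\mathcal J$. Define
\[
Q_f(\cdot\mid z)=Q(\cdot\mid z)+f(z)\,\frac{\delta_{y_1}-\delta_{y_0}}{y_1-y_0},
\]
whose link is $g_Q+f$. By \eqref{eq:center}, for large $n$ every $Q_{f_\sigma}$ belongs to $\mP(B,M)$ and lies within distance $\delta$ of $P$. For $\sigma\ne\sigma'$,
\begin{equation}\label{eq:sep}
\|f_\sigma-f_{\sigma'}\|_{[a,b]}\ge2(1-\epsilon)(\Km-\epsilon)B\omega^{-m}-O(\omega^{-m-1}).
\end{equation}
Finally, Lemma~\ref{lem:hermite}(b) gives
\begin{equation}\label{eq:small}
\Gamma_{f_\sigma}(q)\le c_q\lambda^{K+1}\langle f_\sigma^0,f_\sigma^0\rangle\le Cn^{-1-\epsilon}.
\end{equation}

\textbf{Step 3: The perturbations cannot be detected.}
Fix $f=f_\sigma$, draw $\beta$ uniformly from the sphere, and consider the path $Q_{tf}$, $0\le t\le1$. Bayes' formula gives
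\[
\E[\dot\ell_k\mid D_k]=\frac{\int\partial_tQ_{tf}(y_k\mid b^\top X_k)\,\pi_{k-1}(db)}{\int Q_{tf}(y_k\mid b^\top X_k)\,\pi_{k-1}(db)},
\]
where $\pi_{k-1}$ is the posterior given $D_{k-1}$. The denominator is bounded away from zero, and the numerator is at most $C|\int f(b^\top X_k)\,\pi_{k-1}(db)|$ in absolute value. For a fresh covariate $X$ and $k\le N$, Jensen's inequality yields
\[
\Delta_k\le C\,\E\big(\E[f(\beta^\top X)\mid X,D_{k-1}]^2\big)\le C\,\E\big(\E[f(\beta^\top X)\mid X,D_N]^2\big)=C\,\E\Gamma_f(R_N).
\]
The function $\Gamma_f$ is a power series with nonnegative coefficients. Hence, by \eqref{eq:small} and Proposition~\ref{prop:tail}(i),
\[
\E\Gamma_f(R_N)\le\Gamma_f(q)+\|f\|_\R^2\,\Pr(|R_N|>q)=o(1/n).
\]
This bound is uniform in $t$, because the proposition applies along every sequence $t_n$. Lemma~\ref{lem:fisher} now gives $\sup_tJ_n(t)\to0$. Writing $\mathbb M_\sigma$ and $\mathbb M_0$ for the laws of $D_n$ under $Q_{f_\sigma}$ and $Q$, we obtain
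\[
\mathrm{TV}(\mathbb M_\sigma,\mathbb M_0)\le\frac12\int_0^1\sqrt{J_n(t)}\,dt\to0 .
\]

\textbf{Step 4: Conclusion.}
For any estimator $\tilde g$ and large $n$, the $2^{N_0}$ events
\[
\big\{\|\tilde g-g_Q-f_\sigma\|_{[a,b]}<(1-2\epsilon)(\Km-\epsilon)B\omega^{-m}\big\}
\]
are disjoint by \eqref{eq:sep}. One of them has $\mathbb M_0$-probability at most $2^{-N_0}$. Its $\mathbb M_\sigma$-probability is then at most $2^{-N_0}+o(1)$, uniformly in $\tilde g$. The same bound holds under $Q_{f_\sigma}$ for at least one fixed $\beta$. Since $N_0$ is arbitrary, the worst-case probability of an error at least $(1-2\epsilon)(\Km-\epsilon)B\omega^{-m}$ tends to one. The ratio of this threshold to $r_n(q_+)$ tends to one as $\epsilon\downarrow0$ and $q\downarrow q_+$. \qed

\subsection{Proof of Theorem~\ref{thm:large}}\label{app:large}
For the linear pilot, \eqref{eq:S} with $I=I_1$ gives
\[
\hat v^\top\beta=\frac{\bar\alpha}{\{\bar\alpha^2+(1+\op(1))p\bar\sigma^2\}^{1/2}},\qquad\bar\alpha=\alpha_P+\op(1).
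\]
For fixed $P$ under \eqref{eq:regime}, this tends to $\sqrt{q_{\rm lin}}$. Together with \eqref{eq:rho} and Proposition~\ref{prop:link}, this proves the bound stated at the start of Section~\ref{sec:pilot}.

In the setting of the theorem, $n_1\bar\sigma^2$ is bounded in probability. It is also bounded away from zero in probability, because $\bar\alpha^2\le n_1\bar\sigma^2\cdot n_1^{-1}\sum_{I_1}Z_i^2$. Thus $(\hat v^\top\beta)^2$ is of exact order $n/p$ in probability, and \eqref{eq:rho} gives $\hat\rho-\hat v^\top\beta=\Op(n^{-1/2}\log n)$. It follows that $\log(2/\hat\rho)=\op(\log n)$, so the selected $\varepsilon$ is $\op(1)$. Since $\Lambda(q)\sim\frac12\log(1/q)$ as $q\to0$, Proposition~\ref{prop:link} gives the upper bound.

For the lower bound, take $Q$ from Step 1 of Appendix~\ref{app:lower}, omitting the condition on $q_+$. Set $N=2n$ and $q=C_QN/p$. Then $s\to1$ and $K\asymp\omega^2\asymp\log n/\log(p/n)\to\infty$. The estimates in Step 2 use only that $s$ is bounded and $\omega\to\infty$. Steps 2--4 therefore apply, with case (ii) of Proposition~\ref{prop:tail} in place of case (i). Since $r_n(q)\sim r_{n,p}$, the proof is complete. \qed

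\begin{thebibliography}{99}

\bibitem{AGK} R.~Ahlswede, P.~G\'acs and J.~K\"orner (1976). Bounds on conditional probabilities with applications in multi-user communication. \textit{Z. Wahrsch. Verw. Gebiete} 34, 157--177.

\bibitem{BKMMZ} J.~Barbier, F.~Krzakala, N.~Macris, L.~Miolane and L.~Zdeborov\'a (2019). Optimal errors and phase transitions in high-dimensional generalized linear models. \textit{Proc. Natl. Acad. Sci. USA} 116, 5451--5460. arXiv:1708.03395.

\bibitem{Bellec} P.~C. Bellec (2022). Observable adjustments in single-index models for regularized M-estimators. arXiv:2204.06990.

\bibitem{CLM} X.~Chen, L.~Liu and R.~Mukherjee (2024). Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. arXiv:2408.06103.

\bibitem{Dicker} L.~H. Dicker (2014). Variance estimation in high-dimensional linear models. \textit{Biometrika} 101, 269--284.

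\bibitem{Donoho} D.~L. Donoho (1994). Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. \textit{Probab. Theory Related Fields} 99, 145--170.

\bibitem{Efromovich} S.~Efromovich (1997). Density estimation for the case of supersmooth measurement error. \textit{J. Amer. Statist. Assoc.} 92, 526--535.

\bibitem{EBR} H.~Eftekhari, M.~Banerjee and Y.~Ritov (2021). Inference in high-dimensional single-index models under symmetric designs. \textit{J. Mach. Learn. Res.} 22. arXiv:1909.03540.

\bibitem{FT} J.~Fan and Y.~K. Truong (1993). Nonparametric regression with errors in variables. \textit{Ann. Statist.} 21, 1900--1925.

\bibitem{Favard} J.~Favard (1936). Application de la formule sommatoire d'Euler \`a la d\'emonstration de quelques propri\'et\'es extr\'emales des int\'egrales des fonctions p\'eriodiques ou presque-p\'eriodiques. \textit{Mat. Tidsskr. B}, 81--94.

\bibitem{Hormander} L.~H\"ormander (1954). A new proof and a generalization of an inequality of Bohr. \textit{Math. Scand.} 2, 33--45.

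\bibitem{Kamilov} U.~S. Kamilov, S.~Rangan, A.~K. Fletcher and M.~Unser (2014). Approximate message passing with consistent parameter estimation and applications to sparse learning. \textit{IEEE Trans. Inform. Theory} 60, 2969--2985.

\bibitem{KV} W.~Kong and G.~Valiant (2018). Estimating learnability in the sublinear data regime. arXiv:1805.01626.

\bibitem{Korostelev} A.~P. Korostelev (1993). An asymptotically minimax regression estimator in the uniform norm up to exact constant. \textit{Theory Probab. Appl.} 38, 737--743.

\bibitem{PW} Y.~Polyanskiy and Y.~Wu (2021). Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943.

\bibitem{SUI} K.~Sawaya, Y.~Uematsu and M.~Imaizumi (2024). High-dimensional single-index models: link estimation and marginal inference. arXiv:2404.17812.

\end{thebibliography}

\end{document}
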